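\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PF}{\mathsf{PF}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\defterm}[1]{\textbf{\boldmath#1\unboldmath}}

\begin{document}
\title{The Sperner Property for Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D05, 06A07, 05A20, 60C05}
\keywords{Parking function, Sperner property, normalized matching, antichain, coupling, log-concavity}

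\begin{abstract}
The parking functions of length $n$, ordered componentwise, form a graded poset whose rank sizes are known to be log-concave. We prove that for every $n$ this poset has the normalized matching property. In particular, it is strongly Sperner. Moreover, every largest union of $r$ antichains is a union of ranks. The normalized matching property holds more generally for the set of integer vectors whose increasing rearrangement lies between two given vectors, and so for prime, rational and vector parking functions. As applications, we find the width of the poset asymptotically, and we show that the distances from a fixed vertex in a uniformly random connected graph decrease stochastically with the number of edges.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ drivers arrive in turn at a row of spaces numbered $0,\dots,n-1$, and that driver $i$ takes the lowest vacant space whose number is at least $x_i$. If nobody is turned away, then $x=(x_1,\dots,x_n)$ is a \defterm{parking function}. These objects go back to work of Konheim and Weiss on hashing~\cite{KW}, and their theory is surveyed in~\cite{Yan}. The set $\PF_n$ of parking functions has $(n+1)^{n-1}$ elements. It is closed under lowering entries, so under the componentwise order it is a poset graded by the sum of the entries. For example, the ranks of $\PF_4$ have sizes $1,4,10,20,30,36,24$.

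The rank sizes of $\PF_n$ are log-concave. This was conjectured by B\'ona and deduced by Pappe~\cite{Pappe} from Huh's theorem on $h$-vectors of matroids~\cite{Huh}. The closest earlier work to ours is a recent elementary proof~\cite{Elem}. It shows that the proportion of parking functions whose first entry can be raised decreases with the rank, and it does so by allowing lower as well as upper bounds on the entries.

In this paper, we study the antichains of $\PF_n$. A graded poset is \defterm{Sperner} if no antichain is larger than its largest rank, and \defterm{strongly Sperner} if, for every $r$, no union of $r$ antichains is larger than the union of its $r$ largest ranks. Log-concavity does not imply either property, and to our knowledge it has remained open whether $\PF_n$ is Sperner. The poset is not rank-symmetric, so the standard arguments using symmetric chains or $\mathfrak{sl}_2$ do not apply.

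Our main result is that, for every $n$, there is a random maximal chain of $\PF_n$ that meets each rank in a uniformly distributed element. Equivalently, $\PF_n$ has the \emph{normalized matching property}. It follows that $\PF_n$ is strongly Sperner, and that the probability of every increasing event increases with the rank. The same is true of every \emph{band}, by which we mean the set of vectors whose increasing rearrangement lies between two given vectors, and log-concave weights are allowed. When there are no constraints on the rearrangement, this is a case of a theorem of Efron~\cite{Efron}, and of the product theorem of Harper~\cite{Harper} and Hsieh--Kleitman~\cite{HK}.

The argument is organized as follows. In \S\ref{sec:bands} we show that each rank of a band is connected by moves that transfer one unit between two entries. In \S\ref{sec:cover} we apply the same random transfer to elements of two consecutive ranks. This can destroy a covering relation, but Theorem~\ref{thm:cover} shows that reordering the entries always restores it. Comparing two measures by coupling Markov chains is a method of Holley~\cite{Holley}, which Liggett~\cite{Liggett} used for independent variables conditioned on their sum. What is new here is that it survives constraints on the order statistics. The main result, Theorem~\ref{thm:main}, follows in \S\ref{sec:normal}. In \S\ref{sec:max} we identify all maximum antichains of $\PF_n$ and estimate their size, and \S\ref{sec:graphs} contains an application to random connected graphs.

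The proof depends on the symmetry among the drivers. It does not decide whether the poset of $G$-parking functions of an arbitrary graph is Sperner. Remarks~\ref{rem:ideal} and~\ref{rem:dyck} show that two other natural extensions are false.

\section{Preliminaries}\label{sec:prelim}

Let $\Nn=\{0,1,2,\dots\}$, and let $e_1,\dots,e_n$ be the unit vectors. We assume that $n\geq2$, the case $n=1$ being trivial. In examples we write vectors as words, such as $0021$. For $x,y\in\Nn^n$, we write $x\leq y$ for the componentwise order, and $x\lessdot y$ if $y=x+e_j$ for some $j$. We put $|x|=x_1+\cdots+x_n$, and we denote by $x\up$ the weakly increasing rearrangement of $x$.

The \defterm{heights} of $x$ are the numbers
\[h_t(x)=\#\{i:\ x_i\geq t\},\qquad t\geq0.\]
They determine $x\up$, and they satisfy $h_0(x)=n$ and $|x|=\sum_{t\geq1}h_t(x)$. Adding $e_i$ to $x$ raises $h_t$ by one for $t=x_i+1$. Subtracting $e_i$ lowers $h_t$ by one for $t=x_i$. In both cases the other heights are unchanged.

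We write $x\preceq y$ if $x\up\leq y\up$. Equivalently,
\[x\preceq y\quad\iff\quad h_t(x)\leq h_t(y)\ \text{ for all } t.\]
Thus $x\leq y$ implies $x\preceq y$. Moreover,
\begin{equation}\label{eq:sort}
x\preceq y\ \text{ and }\ |y|=|x|+1\quad\implies\quad x\up\lessdot y\up.
\end{equation}

Let $P$ be a finite graded poset with ranks $P_k$, all nonempty. A \defterm{cover coupling} of probability distributions on $P_k$ and $P_{k+1}$ is a random pair $(X,Y)$ with these marginals such that $Y$ always covers $X$. The poset is \defterm{normal} if the uniform distributions on any two consecutive ranks have a cover coupling. By a theorem of Kleitman~\cite{Kleitman}, this is equivalent to the \defterm{normalized matching property}: if $A\subseteq P_k$ and $B$ is the set of elements covering some element of $A$, then $|B|/|P_{k+1}|\geq|A|/|P_k|$. See~\cite{Engel} for background.

An \defterm{$r$-family} is a union of $r$ antichains; we always take $r$ to be at most the number of ranks. If $P$ is normal, then using the cover couplings as the successive steps of a Markov chain gives a random maximal chain $C$ that meets each rank uniformly. An $r$-family $F$ meets $C$ at most $r$ times, so
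\begin{equation}\label{eq:LYM}
\sum_k\frac{|F\cap P_k|}{|P_k|}=\mathbb{E}\,|F\cap C|\leq r.
\end{equation}
Each term on the left lies between $0$ and $1$, so $|F|$ is at most the sum of the $r$ largest rank sizes. Hence normal posets are strongly Sperner. Also, every $r$-family of maximum size gives equality in~\eqref{eq:LYM}.

\section{Parking functions and bands}\label{sec:bands}

\begin{definition}
Let $l\leq u$ be weakly increasing vectors in $\Nn^n$. The \defterm{band} between $l$ and $u$ is
\[P(l,u)=\{x\in\Nn^n:\ l\preceq x\preceq u\},\]
with the componentwise order $\leq$.
\end{definition}

A band $P$ is invariant under permuting coordinates. If $x,y\in P$ and $x\leq z\leq y$, then $z\in P$. Hence the covering relation of $P$ is $\lessdot$, and $P$ is graded with ranks
\[P_k=\{x\in P:\ |x|=k\},\qquad |l|\leq k\leq|u|.\]

The usual criterion for parking~\cite{Yan} says that $\PF_n=P(0,u)$ for $u=(0,1,\dots,n-1)$. In terms of heights,
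\begin{equation}\label{eq:PF}
x\in\PF_n\quad\iff\quad h_t(x)\leq n-t\ \text{ for } 1\leq t\leq n.
\end{equation}
For general $u$, the elements of $P(0,u)$ are the \emph{vector parking functions}. They include the prime and the rational parking functions.

A \defterm{transfer} replaces $x\in P$ by $x+e_i-e_{i'}$, where $i\neq i'$, provided that the result is again in $P$. There is no condition on $x+e_i$ or on $x-e_{i'}$. For instance, exchanging two entries that differ by one is always a transfer.

\begin{prop}\label{prop:connect}
Let $P$ be a band and let $x,z\in P_k$. There is a sequence of transfers from $x$ to a rearrangement of $z$ along which each height moves monotonically from $h_t(x)$ to $h_t(z)$.
\end{prop}

\begin{proof}
Suppose that $x\up\neq z\up$. Since $|x|=|z|$, there is a smallest $\alpha$ with $h_\alpha(x)<h_\alpha(z)$ and a largest $\beta$ with $h_\beta(x)>h_\beta(z)$. Both are positive, and
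\[h_{\alpha-1}(x)\geq h_{\alpha-1}(z)\geq h_\alpha(z)>h_\alpha(x),\qquad
h_\beta(x)>h_\beta(z)\geq h_{\beta+1}(z)\geq h_{\beta+1}(x).\]
So $x$ has entries $x_i=\alpha-1$ and $x_{i'}=\beta$. If $\beta=\alpha-1$, then the first inequality displayed is strict, so at least two entries equal $\beta$. In every case, then, we can take $i\neq i'$.

Passing to $x+e_i-e_{i'}$ raises $h_\alpha$ by one and lowers $h_\beta$ by one. Each new height lies between $h_t(x)$ and $h_t(z)$, so the new vector is in $P$. The result follows by induction on $\sum_t|h_t(x)-h_t(z)|$.
\end{proof}

\section{The covering property}\label{sec:cover}

Fix a band $P=P(l,u)$, and let $m$ be the largest entry of $u$. Let $w(0),\dots,w(m)$ be a positive log-concave sequence. Put $W(x)=\prod_iw(x_i)$, and let $\mu_k$ be the probability distribution on $P_k$ proportional to $W$. The case $w=1$ gives the uniform distribution, and it is all that is needed for parking functions.

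Define
\[\rho(a)=w(a+1)/w(a)\quad(0\leq a<m),\qquad \rho(m)=0.\]
By log-concavity, $\rho$ is weakly decreasing. Replacing $w(a)$ by $c^aw(a)$ with $c>0$ does not change any $\mu_k$, so we may assume that $\rho\leq1$.

\medskip
\noindent\textbf{Random transfer.} Choose an ordered pair $(i,i')$ of distinct indices uniformly, and independently choose $U$ uniformly in the real interval $(0,1)$. For $x\in P$, put $x^*=x+e_i-e_{i'}$ and
\[T(x)=\begin{cases}x^*&\text{if } U<\rho(x_i)\text{ and }x^*\in P,\\ x&\text{otherwise.}\end{cases}\]
In the first case we say that $x$ \defterm{moves}.
\medskip

\begin{example}
The map $T$ need not preserve the componentwise order. In $\PF_4$ with $w=1$, take $x=0021\lessdot y=1021$ and $(i,i')=(2,3)$. Then $x^*=0111$ is a parking function but $y^*=1111$ is not. So $T(x)=0111$ and $T(y)=1021$ are incomparable. However, their rearrangements satisfy $0111\lessdot0112$.
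\end{example}

\begin{theorem}[\textbf{Covering Property}]\label{thm:cover}
Let $x,y\in P$ with $x\lessdot y$. For every choice of $i$, $i'$ and $U$, we have $T(x)\up\lessdot T(y)\up$.
\end{theorem}

\begin{proof}
Write $y=x+e_j$, so that $y^*=x^*+e_j$. By~\eqref{eq:sort}, it suffices to show that $T(x)\preceq T(y)$. This is clear if both vectors move or if neither does.

\medskip
\emph{Case 1: only $x$ moves.} We must show that $x^*\preceq y$. If $i=j$, then $x^*=y-e_{i'}\leq y$.

Suppose that $i\neq j$. Then $U<\rho(x_i)=\rho(y_i)$, so $y^*\notin P$. Since $y^*\geq x^*\succeq l$, some height of $y^*$ exceeds the corresponding height of $u$. The only height that can increase in passing from $y$ to $y^*$, or from $x$ to $x^*$, is $h_t$ with $t=x_i+1$. Therefore $h_t(y)=h_t(u)$. As $x^*\in P$, we obtain
\[h_t(x^*)\leq h_t(u)=h_t(y),\qquad h_s(x^*)\leq h_s(x)\leq h_s(y)\quad(s\neq t).\]

\emph{Case 2: only $y$ moves.} We must show that $x\preceq y^*$. If $i'=j$, then $y^*=x+e_i\geq x$.

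Suppose that $i'\neq j$. Then $x_{i'}=y_{i'}\geq1$, so $x^*\in\Nn^n$. Also $U<\rho(y_i)\leq\rho(x_i)$, so $x^*\notin P$. Since $x^*\leq y^*\preceq u$, some height of $x^*$ is less than the corresponding height of $l$. The only height that can decrease in passing from $x$ to $x^*$, or from $y$ to $y^*$, is $h_t$ with $t=x_{i'}$. Therefore $h_t(x)=h_t(l)$. As $y^*\in P$, we obtain
\[h_t(y^*)\geq h_t(l)=h_t(x),\qquad h_s(y^*)\geq h_s(y)\geq h_s(x)\quad(s\neq t).\qedhere\]
\end{proof}

\section{Bands are normal}\label{sec:normal}

Let $\sigma$ be a uniformly random permutation of the coordinates, independent of $T$, and define
\[K(x)=\sigma\bigl(T(x)\up\bigr).\]
Independent applications of $K$ form a Markov chain on each rank $P_k$.

\begin{lemma}\label{lem:stationary}
The unique stationary distribution of $K$ on $P_k$ is $\mu_k$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x^*=x+e_i-e_{i'}$ both lie in $P_k$. Then $T$ sends $x$ to $x^*$ with probability $\rho(x_i)/(n(n-1))$, and it sends $x^*$ to $x$ with probability $\rho(x^*_{i'})/(n(n-1))$. Both probabilities are positive, because $x_i<m$ and $x^*_{i'}<m$. Since $x+e_i=x^*+e_{i'}$, we have
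\[W(x)\rho(x_i)=W(x+e_i)=W(x^*)\rho(x^*_{i'}).\]
Thus $T$ is reversible with respect to $\mu_k$. Replacing a vector by a uniformly random rearrangement also preserves $\mu_k$. Hence $\mu_k$ is stationary for $K$.

Finally, $K$ can perform any transfer followed by any rearrangement. It can also perform a rearrangement alone, since some pair $(i,i')$ leaves $x\up$ unchanged unless a transfer from $x$ exists, and a transfer can be undone at the next step. So $K$ is irreducible by Proposition~\ref{prop:connect}.
\end{proof}

\begin{theorem}\label{thm:main}
For every band $P$ and every positive log-concave $w$, the distributions $\mu_k$ and $\mu_{k+1}$ on consecutive ranks have a cover coupling. In particular, every band is normal and strongly Sperner. This applies to $\PF_n$ for every $n$.
\end{theorem}

\begin{proof}
Let $E_k=\{(x,y)\in P_k\times P_{k+1}:\ x\lessdot y\}$. Apply $K$ to both members of a pair in $E_k$, using the same $i$, $i'$, $U$ and $\sigma$. By Theorem~\ref{thm:cover}, the resulting pair is again in $E_k$. We call this Markov chain on $E_k$ the \defterm{pair chain}.

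Since $E_k$ is finite and nonempty, the pair chain has a stationary distribution $\nu_k$. Each member of the pair, viewed alone, evolves according to $K$. Therefore both marginals of $\nu_k$ are stationary for $K$, and by Lemma~\ref{lem:stationary} they are $\mu_k$ and $\mu_{k+1}$. The remaining assertions follow by taking $w=1$.
\end{proof}

The weights yield a constrained version of the product theorem of~\cite{Harper,HK} for powers of a poset.

\begin{corollary}
Let $Q$ be a normal poset with ranks $Q_0,\dots,Q_m$ whose sizes are log-concave, and let $P\subseteq\{0,\dots,m\}^n$ be a band. Then
\[\{z\in Q^n:\ (\rk z_1,\dots,\rk z_n)\in P\}\]
is a normal poset.
\end{corollary}

\begin{proof}
Take $w(a)=|Q_a|$, and sample $(x,x+e_j)$ from $\nu_k$. Independently choose $z_i=z_i'$ uniformly from $Q_{x_i}$ for each $i\neq j$, and choose $(z_j,z_j')$ from a cover coupling of the uniform distributions on $Q_{x_j}$ and $Q_{x_j+1}$. Exactly $W(x)$ elements of $Q^n$ have rank vector $x$. So $z$ and $z'$ are uniform on their ranks, and $z'$ covers $z$.
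\end{proof}

\begin{remark}\label{rem:ideal}
An order ideal of $\Nn^n$ that is invariant under permuting coordinates need not be Sperner. Take the vectors in $\{0,\dots,4\}^3$ with at least one zero entry, together with $111$. The rank sizes are $1,3,6,10,12,12,9,6,3$. The elements of rank $4$, together with $111$, form an antichain of size $13$.
\end{remark}

\begin{remark}\label{rem:dyck}
The poset of \emph{increasing} parking functions is not normal in general. For $n=6$, its ranks $5$ and $6$ have sizes $7$ and $9$, while $000005$ is covered only by $000015$. Theorem~\ref{thm:main} shows that normality is restored when each increasing parking function is weighted by its number of rearrangements.
\end{remark}

\section{Maximum antichains}\label{sec:max}

From now on $P=\PF_n$ and $w=1$, and we write $p_k=|P_k|$. To analyze equality in~\eqref{eq:LYM}, we need to know that the couplings above use every covering relation.

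For $1\leq k\leq\binom n2$, let $g^k\in P_k$ be the increasing vector whose heights $h_1,h_2,\dots$ are chosen in turn to be as large as possible, subject to~\eqref{eq:PF} and to having sum $k$. Thus its heights begin $n,n-1,n-2,\dots$, and only the last positive one can be less than its bound. This vector has two properties that we will use. First, $h_1(g^k)=\min(k,n-1)$ is the largest value of $h_1$ on $P_k$. Second, its positive heights are strictly decreasing, so every integer between $0$ and its largest entry occurs as an entry.

\begin{lemma}\label{lem:strict}
The following statements hold for $\PF_n$.
\begin{enumerate}
\item Any two elements of the same rank are joined by a sequence of transfers.
\item The distribution $\nu_k$ gives positive probability to every pair in $E_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that the rank $k$ is positive. By Proposition~\ref{prop:connect}, it suffices to join any two rearrangements of $g^k$. Exchanging entries $a$ and $a+1$ is a transfer. If $b>a+1$, then entries $a$ and $b$ can be exchanged with the help of an entry $a+1$: exchange $a$ with $a+1$, then $a+1$ with $b$, then $a$ with $a+1$ again. By induction on $b-a$, every exchange is a composition of transfers.

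For (2), we show that the pair chain is irreducible. Regard $(y-e_j,y)\in E_k$ as the vector $y\in P_{k+1}$ with its positive entry $y_j$ marked. Let $y\mapsto y^*$ be a transfer with $y^*_j>0$. Then $y^*-e_j\in\PF_n$, so the corresponding choice of $(i,i')$ moves both members of the pair. Up to permuting coordinates, a pair in $E_k$ is determined by the increasing rearrangements of its members. Hence the pair chain can perform any transfer that keeps the marked entry positive, followed by any rearrangement of the marked vector. Such a transfer can be undone by another of the same kind.

Now use Proposition~\ref{prop:connect} to go from $y$ to a rearrangement of $g^{k+1}$. The height $h_1$ never decreases on the way, and the transfers constructed there never lower an entry from $1$ to $0$. So the marked entry stays positive. Next, exchange the values of the marked entry and an entry smaller by one, repeating until the marked entry equals $1$. We have reached $g^{k+1}$ with a marked $1$, up to rearrangement, and every step can be reversed. Every rearrangement of the final state is equally likely after each step of the pair chain, so the chain is irreducible.
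\end{proof}

\begin{theorem}\label{thm:strict}
Every $r$-family of maximum size in $\PF_n$ is a union of $r$ ranks. In particular, the maximum antichains are exactly the ranks of maximum size.
\end{theorem}

\begin{proof}
Let $C$ be the random maximal chain built from the couplings $\nu_k$. A maximum $r$-family gives equality in~\eqref{eq:LYM}. Partition it into $r$ antichains. Each of them must then meet $C$ with probability one, so it suffices to show that an antichain $A$ with this property is a rank.

Let $k$ be the highest rank that $A$ meets, and suppose that $P_k\not\subseteq A$. By Lemma~\ref{lem:strict}(1), there are $y\in A\cap P_k$ and $y'=y+e_i-e_{i'}\in P_k\setminus A$. Both cover $z=y-e_{i'}$. By Lemma~\ref{lem:strict}(2), with positive probability $C$ contains both $z$ and $y'$. In that event the elements of $C$ of rank less than $k$ lie strictly below $y$, so they are not in $A$. Neither is $y'$, nor any element of higher rank. Thus $C$ misses $A$, a contradiction. Therefore $P_k\subseteq A$, and so $A=P_k$.
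\end{proof}

Theorem~\ref{thm:main} also recovers the log-concavity of $(p_k)$, by the deduction used in~\cite{Elem}. Raising the first entry is a bijection from $\{x\in P_k:\ x+e_1\in P\}$ to $\{y\in P_{k+1}:\ y_1>0\}$, so
\[\frac{p_{k+1}}{p_k}=\frac{\mu_k(x+e_1\in P)}{\mu_{k+1}(y_1>0)}.\]
The event in the numerator is decreasing and the event in the denominator is increasing. Hence the ratio is weakly decreasing in $k$.

The \defterm{displacement} of $x\in\PF_n$ is $d(x)=\binom n2-|x|$. Flajolet, Poblete and Viola~\cite{FPV} proved that for uniformly random $x$, the variable $d(x)/n^{3/2}$ converges in distribution to the area under a standard Brownian excursion. This area has a bounded continuous density $\phi$; see~\cite{Janson}.

\begin{corollary}
The largest antichain in $\PF_n$ has size
\[\bigl(\max\phi+o(1)\bigr)\,\frac{(n+1)^{n-1}}{n^{3/2}}.\]
\end{corollary}

\begin{proof}
Put $\lambda=n^{3/2}$ and $f_n(k)=\lambda p_k/|\PF_n|$, and let $M_n=f_n(k_n)$ be the maximum of $f_n$. By Theorem~\ref{thm:main}, we must show that $M_n\to\max\phi$.

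The limiting distribution function is continuous, so the distribution functions converge uniformly. Hence, for fixed $\delta>0$, the average of $f_n$ over any $\lfloor\delta\lambda\rfloor$ consecutive integers is within $o(1)$ of the average of $\phi$ over the corresponding interval. Letting $\delta\to0$ gives $\liminf M_n\geq\max\phi$.

Next, choose two disjoint closed intervals on which $\phi$ is positive. They provide constants $c,\eta>0$ and, for large $n$, an integer $k'_n$ with $|k_n'-k_n|\geq\eta\lambda$ and $f_n(k_n')\geq c$. Fix $0<\varepsilon<1$. By log-concavity, $f_n(k)\geq M_n^{1-\varepsilon}c^\varepsilon$ whenever $k$ lies between $k_n$ and $k_n'$ and within $\varepsilon\eta\lambda$ of $k_n$. Averaging over these $k$ gives $\limsup M_n^{1-\varepsilon}c^\varepsilon\leq\max\phi$. Now let $\varepsilon\to0$.
\end{proof}

\section{Distances in connected graphs}\label{sec:graphs}

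Adding an edge to a graph cannot increase any distance. However, adding a random edge to a uniformly random connected graph does not in general give a uniformly random connected graph. Theorem~\ref{thm:main} lets us compare the uniform distributions nonetheless. For $0\leq s\leq\binom n2$, let $G_s$ be a uniformly random connected simple graph with vertex set $\{0,\dots,n\}$ and $n+s$ edges.

We use the standard breadth-first encoding; compare~\cite{Spencer,Yan}. Given a connected graph, start a list with $v_0=0$. At step $t=0,1,\dots$, append the unlisted neighbors of $v_t$ in increasing order, and set $x_v=t$ for each vertex $v$ appended. We call $x=(x_1,\dots,x_n)$ the \defterm{code} of the graph.

\begin{lemma}\label{lem:BFS}
Every code is a parking function, and each $x\in\PF_n$ is the code of exactly $\binom{d(x)}{s}$ connected graphs with $n+s$ edges.
\end{lemma}

\begin{proof}
Exactly $n-h_t(x)$ vertices are appended before step $t$. The search reaches every vertex if and only if this number is at least $t$ for $1\leq t\leq n$, which is~\eqref{eq:PF}.

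Conversely, $x\in\PF_n$ determines the list $v_0,\dots,v_n$. Let $v$ come after $v_t$ in this list. For a graph to have code $x$, the edge $v_tv$ is required if $x_v=t$, forbidden if $x_v>t$, and optional if $x_v<t$. There are $n$ required edges, and the number of optional edges is
\[\sum_{t=1}^n\bigl(n-h_t(x)-t\bigr)=\binom n2-|x|=d(x).\qedhere\]
\end{proof}

\begin{theorem}
For $0\leq s<\binom n2$, the graphs $G_s$ and $G_{s+1}$ can be coupled so that
\[\dist_{G_{s+1}}(0,v)\leq\dist_{G_s}(0,v)\qquad\text{for all vertices }v.\]
\end{theorem}

\begin{proof}
Let $x$ and $x'$ be the codes of $G_s$ and $G_{s+1}$. By Lemma~\ref{lem:BFS}, each code is uniform on its rank once the rank is given. The ratio
\[\binom d{s+1}\Big/\binom ds=\frac{d-s}{s+1}\qquad(d\geq s)\]
increases with $d$, so the displacements can be coupled with $d(x')\geq d(x)$. Take a random maximal chain $C$ as in~\eqref{eq:LYM}, independent of the displacements, and let $x$ and $x'$ be its elements of the two ranks so determined. This couples the codes with $x'\leq x$. Choose each graph uniformly given its code.

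Let $b_r$ be the number of vertices within distance $r$ of $0$ in $G_s$. These vertices are $v_0,\dots,v_{b_r-1}$. So for $v\neq0$ we have $\dist_{G_s}(0,v)\leq r+1$ if and only if $x_v<b_r$, and
\[b_0=1,\qquad b_{r+1}=1+\#\{v:\ x_v<b_r\}.\]
Define $b'_r$ in the same way for $G_{s+1}$. Since $x'\leq x$, induction gives $b'_r\geq b_r$ for all $r$. Thus $x_v<b_r$ implies $x'_v<b'_r$, which proves the inequality.
\end{proof}

\end{document}
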